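# The Leibenson process with arbitrary initial law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Leibenson equation $\partial_tu=\Delta_pu^q$ is associated with a McKean–Vlasov SDE whose drift contains second derivatives of the marginal density. For $p\ne2$ this SDE has been solved for the Barenblatt solutions and, if $q=1$ and $p\ge4$, for compactly supported Lipschitz data. We solve it for every initial probability measure, in every dimension, for all $p\ge2$ and all $q$ for which point source solutions exist. The drift is understood as a principal value. The main tool is a superposition principle for degenerate operators in divergence form which requires no derivative of their coefficients. For $p>3$ and $q(p-1)\ge1$ we prove a global second order estimate, which shows that the process is a weak solution in the usual sense. We also show that two results for Barenblatt solutions fail for general data. Uniqueness in law fails even when all one-dimensional marginals are prescribed, and for $p<2$ the drift need not be integrable.

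## 1 Introduction

McKean [McK] proposed to attach Markov processes to nonlinear parabolic equations in the way Brownian motion is attached to the heat equation. Barbu, Rehmeier and Röckner [BRR] carried this out for the $p$-Laplace equation. Together with Grube [BGRR], they then treated the Leibenson equation
$$\partial_tu=\Delta_pu^q\qquad\text{in }Q:=(0,\infty)\times\mathbb R^d,\tag{1.1}$$
where $p>1$ and $q>0$. Writing (1.1) as $\partial_tu=\operatorname{div}(a\nabla u)$ with
$$a=q^{p-1}u^{(p-1)(q-1)}|\nabla u|^{p-2},$$
they obtained the McKean–Vlasov SDE
$$\mathrm dX_t=\nabla a(t,X_t)\,\mathrm dt+\sqrt{2a(t,X_t)}\,\mathrm dW_t,\qquad\mathcal L_{X_t}=u(t,x)\,\mathrm dx.\tag{1.2}$$
For the explicit Barenblatt solutions with $q(p-1)>1$, and under further conditions on $d,p,q$, they proved existence, uniqueness with prescribed marginals, the Markov property and strong solvability. They left open the case of general solutions and the regimes $q(p-1)\le1$.

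The closest later result is due to Barbu and Röckner [BR]. They solve (1.2) for $q=1$, $p\ge4$ and compactly supported Lipschitz initial densities.

**The difficulty.** The known constructions verify that $u|\nabla a|$ is integrable and then apply the Ambrosio–Figalli–Trevisan superposition principle [Tre, BRS]. This integrability is a second order estimate near the critical set $\{\nabla u=0\}$, near the free boundary and near $t=0$. For a general solution, very little is known about the first two sets.

**Goals and results.** Throughout we assume
$$\beta:=p+d\big(q(p-1)-1\big)>0.$$
This is the range in which (1.1) has point source solutions. It contains the slow diffusion regime, the case $q(p-1)=1$, and the supercritical fast diffusion regime.

**Part 1: Construction of the process.** We first prove a superposition principle in divergence form (Theorem 3.1). It lifts a solution of a continuity equation to a process with a prescribed measurable, degenerate, time-dependent diffusion matrix. Its hypotheses are an integrability condition and a closability condition. For (1.1), these require only first order estimates.

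**Theorem 1 (see Thm. 4.2 and Prop. 4.4 for details).** *Let $d\ge1$ and $p\ge2$. For every probability measure $\zeta$ on $\mathbb R^d$, equation (1.2) has a principal value solution with initial law $\zeta$. Its marginal densities can be taken to be any probability solution of (1.1) with datum $\zeta$. It has the Markov property at every time $t$ on the event $\{\nabla u(t,X_t)\ne0\}$.*

The principal value is obtained by cutting off $a$ near the set where $u$ or $\nabla u$ vanishes. It does not depend on the cut-off. For $p>3$ it is an ordinary integral.

**Theorem 2 (see Thm. 5.1 for details).** *Let $p>3$ and $q(p-1)\ge1$. For every $\zeta$, the process in Theorem 1 is a probabilistically weak solution of (1.2), and*
$$\mathbb E\int_0^T|\nabla a(t,X_t)|\,\mathrm dt\le CT^{1/\beta}.$$

**Part 2: What does not extend to general data.** A Barenblatt solution has one critical point inside its support. A general solution can have a critical hypersurface, and (1.2) does not determine how particles cross it.

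**Theorem 3 (see Thm. 6.1 and Prop. 6.3 for details).** *Let $d\ge1$.*

1. *For $q=1$ and $p>3$ there is a compactly supported $C^1$ initial density for which (1.2) has two weak solutions with the same one-dimensional marginals and different laws.*
2. *For $p<2$ there is a smooth compactly supported initial density for which $u|\nabla a|$ is not integrable on $(0,T)\times\mathbb R^d$ for any $T>0$.*

Abedi, Bechtold and Rehmeier [ABR] showed that different SDEs can have the same Barenblatt marginals. In Theorem 3(1), both the SDE and the marginals are fixed.

**Earlier ideas.** The proof of Theorem 3.1 combines the mollification in [Tre] with the forward-backward decomposition of Lyons and Zheng [LZ]. Defining a singular drift through the resulting estimate is the idea behind the energy solutions of Gubinelli and Jara [GJ]. Related constructions are known in the stationary symmetric case [FOT], for constant diffusion matrix [Car], and for uniformly elliptic matrices (see [Kli] and its references).

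The first identity in Section 5 is a Bochner-type formula of the kind familiar from [Ott2]. For $q=1$, an interior version of the estimate in Theorem 2 follows from the work of Feng, Parviainen and Sarsa [FPS].

**What remains open.** We do not know whether the principal value converges absolutely for $2<p\le3$. We do not prove the Markov property on plateaus of $u$, that is, on critical sets of positive mass. For $p<2$, our existence result assumes integrability of $au$.

**Structure of the paper.** Section 2 collects facts on (1.1), and Section 3 contains the superposition principle. Theorems 1, 2 and 3 are proved in Sections 4, 5 and 6.

**Notation.** We write $\mathcal P$ for the probability measures on $\mathbb R^d$, $B_R$ for the ball of radius $R$ about $0$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $p'=p/(p-1)$. The operators $\nabla$ and $\operatorname{div}$ act on $x$. Inside time integrals, $\varphi(X)$ stands for $\varphi(s,X_s)$. Constants $c,C>0$ may change from line to line.

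## 2 The Leibenson equation with measure data

Put $V:=|\nabla u^q|^{p-2}\nabla u^q$.

**Definition 2.1.** A *probability solution* of (1.1) with datum $\zeta\in\mathcal P$ is a continuous function $u:Q\to[0,\infty)$ such that

- $\nabla u^q\in L^p_{\rm loc}(Q)$, and $\partial_tu=\operatorname{div}V$ in the sense of distributions;
- $\int u(t,x)\,\mathrm dx=1$ for all $t>0$, and $u(t,x)\,\mathrm dx\to\zeta$ weakly as $t\to0$;
- $u\le Kt^{-d/\beta}$ for some constant $K$.

By Scheffé's lemma, $u\in C((0,\infty);L^1)$. We use the following known facts.

**(F1) Existence** ([Ish], [Váz1, Ch. 11]; for continuity see [Iva, BDL, BDGLS]). Every $\zeta\in\mathcal P$ is the datum of a probability solution. If $\zeta$ has a bounded density, there is one in $C([0,\infty);L^1)$.

**(F2) Regularity.** If $p>2$ and $q(p-1)\ge1$, bounded weak solutions are locally Hölder continuous, with estimates depending only on their bound [BDL]. For all $p$ and $q$, on a cylinder where a solution lies between two positive constants, its gradient is locally Hölder continuous, with estimates depending only on these constants. This is the Schauder estimate of [BDGLS].

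**(F3) Kato's inequality** [Ott1]. Let $u_1,u_2\ge0$ be bounded weak solutions in $C([s,t];L^1_{\rm loc})$ with $\nabla u_i^q\in L^p(s,t;L^p_{\rm loc})$. Then for $0\le\eta\in C_c^\infty(\mathbb R^d)$,
$$\int|u_1-u_2|(t)\,\eta\le\int|u_1-u_2|(s)\,\eta+\int_s^t\!\!\int|V_1-V_2||\nabla\eta|.$$

Given a probability solution, define the open set
$$G:=\{u>0,\ \nabla u\ne0\}\quad(p\ne2),\qquad G:=\{u>0\}\quad(p=2).$$
By (F2) and uniformly parabolic theory [LSU], $u$ and $a$ are smooth and positive on $G$. We set $a=0$ and $\nabla a=0$ outside $G$. Then $V=a\nabla u$ on $G$, and $V=0$ a.e. outside $G$.

We also use scaling. For $\tau>0$ and $\ell=\tau^{1/\beta}$, the function $u^\tau(t,x)=\ell^du(\tau t,\ell x)$ is a probability solution with the same $K$, and
$$a^\tau(t,x)=\tau\ell^{-2}a(\tau t,\ell x),\qquad V^\tau(t,x)=\tau\ell^{d-1}V(\tau t,\ell x).\tag{2.1}$$

**Lemma 2.2.** *There are $\kappa,C>0$, depending on $d,p,q,K$, such that for $R\ge\ell=\tau^{1/\beta}$,*
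$$\int_\tau^{2\tau}\!\!\int_{B_R}|V|\le CR\Big(\frac\ell R\Big)^\kappa,\qquad\text{and, if }p\ge2,\qquad\int_\tau^{2\tau}\!\!\int_{B_R}au\le CR^2\Big(\frac\ell R\Big)^{2\kappa}.$$
*Consequently $|V|\langle x\rangle^{-1}$ and, if $p\ge2$, $au\langle x\rangle^{-2}$ are integrable on $(0,T)\times\mathbb R^d$ for every $T$.*

*Proof.* By (2.1) we may take $\tau=1$. Put $w=u^q$. Since $\beta>0$, there is $\alpha\in(0,1)$ with
$$\theta:=d\big(1-q(p-1)(1-\alpha)\big)_+<p.$$
On $[1,2]$, $u$ is bounded and has mass one. By Hölder's inequality,
$$\int_{B_{2R}}w^s\le CR^\theta\qquad\text{whenever }s\ge(p-1)(1-\alpha).\tag{2.2}$$
Let $\eta$ be a cut-off between $B_R$ and $B_{2R}$. Test the equation with $((w+\varepsilon)^\alpha-\varepsilon^\alpha)\eta^p$, use Young's inequality and let $\varepsilon\to0$. This gives
$$E:=\int_1^2\!\!\int_{B_R\cap\{w>0\}}w^{\alpha-1}|\nabla w|^p\le C\int u(1)^{1+q\alpha}+CR^{-p}\int_1^2\!\!\int_{B_{2R}}w^{\alpha+p-1}\le C.$$
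By Hölder's inequality and (2.2), $\int_1^2\int_{B_R}|\nabla w|^{p-1}\le CE^{1/p'}R^{\theta/p}$. On $G$ we have $au=qw|\nabla w|^{p-2}$. So for $p\ge2$,
$$\int_1^2\!\!\int_{B_R}au\le qE^{\frac{p-2}p}\Big(\int_1^2\!\!\int_{B_R}w^{p-1-\alpha(p-2)/2}\Big)^{2/p}\le CR^{2\theta/p}.$$
Take $\kappa=1-\theta/p$. The last assertion follows by summing over dyadic $\tau$ and $R$. ∎

By Lemma 2.2 and (F3), a probability solution in $C([0,\infty);L^1)$ is determined by its datum.

## 3 A superposition principle in divergence form

We recall the usual principle.

**(SP)** [BRS, Thm. 1.1]. Let $Lf=A:D^2f+c\cdot\nabla f$, with $A$ symmetric and nonnegative definite. Let $(\mu_t)\subset\mathcal P$ be weakly continuous, with $\frac{\mathrm d}{\mathrm dt}\int f\,\mathrm d\mu_t=\int Lf\,\mathrm d\mu_t$ for $f\in C_c^\infty$. Suppose that $|A|\langle x\rangle^{-2}+|c|\langle x\rangle^{-1}$ is $\mu_t\,\mathrm dt$-integrable on bounded time intervals. Then $\mathrm dX=c\,\mathrm dt+\sqrt{2A}\,\mathrm dW$ has a weak solution with marginals $\mu_t$.

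Now let $(\mu_t)_{t\ge0}\subset\mathcal P$ be weakly continuous, and put $\mu=\mu_t(\mathrm dx)\,\mathrm dt$. Let $b$ be a Borel vector field and $A$ a Borel field of symmetric nonnegative definite matrices on $Q$. Assume
$$\partial_t\mu_t+\operatorname{div}(b\mu_t)=0,\qquad\int_0^T\!\!\int\Big(\frac{|b|}{\langle x\rangle}+\frac{|A|}{\langle x\rangle^2}\Big)\mathrm d\mu<\infty\quad\forall T>0.\tag{3.1}$$
Let $\mathcal H$ be the Hilbert space of vector fields with $\|\xi\|^2:=\int_QA\xi\cdot\xi\,\mathrm d\mu<\infty$, modulo those of norm zero. Let $\mathcal D$ consist of the $\xi\in\mathcal H$ with bounded support for which
$$\operatorname{div}(A\xi\,\mu)=(\delta\xi)\,\mu\quad\text{for some }\delta\xi\in L^1(\mu).$$

**Theorem 3.1.** *Assume (3.1) and that $\mathcal D$ is dense in $\mathcal H$. Then there is a stochastic basis with a Brownian motion $W$ and a continuous adapted process $X$, with $\mathcal L_{X_t}=\mu_t$ for all $t\ge0$, such that the following hold.*

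1. *For $\xi\in\mathcal D$, the process $I_t(\xi):=\int_0^t\delta\xi(X)\,\mathrm ds$ satisfies*
$$\big\|\sup_t|I_t(\xi)|\big\|_{L^2(\mathbb P)}\le4\|\xi\|.\tag{3.2}$$
*Hence $I$ extends by continuity to $\mathcal H$. Each $I(\xi)$ has zero quadratic variation.*
2. *For $f\in C_c^\infty(\mathbb R^d)$ and $t\le T$,*
$$f(X_t)=f(X_0)+\int_0^t(b\cdot\nabla f)(X)\,\mathrm ds+I_t(\mathbb 1_{[0,T]}\nabla f)+\int_0^t(\sqrt{2A}\,\nabla f)(X)\cdot\mathrm dW.\tag{3.3}$$

**Remark 3.2.** The density hypothesis holds if $\nabla:C_c^\infty(Q)\subset L^2(\mu)\to\mathcal H$ is closable. Indeed, the adjoint is then densely defined, and smooth cut-offs of elements of its domain lie in $\mathcal D$.

It also holds if $\mu=u\,\mathrm dx\,\mathrm dt$, where $uA$ and $(uA)^{-1}$ are locally bounded on an open set and $uA=0$ outside it. In that case use $\xi=(uA)^{-1}\psi$ with $\psi$ smooth and compactly supported in that set. With $b=-A\nabla u/u$, the theorem therefore applies to equations $\partial_tu=\operatorname{div}(A\nabla u)$, however $A$ depends on $u$.

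*Proof of Theorem 3.1.* Throughout, $\varepsilon\in\{1/n:n\in\mathbb N\}$.

**Step 1: Smooth diffusions.** Let $\rho=ce^{-\langle x\rangle}$ and $\eta\in C_c^\infty((-1,0))$ be probability densities. Put $k_\varepsilon(t,x)=\varepsilon^{-d-1}\eta(t/\varepsilon)\rho(x/\varepsilon)$ and
$$u_\varepsilon=k_\varepsilon*\mu,\qquad[\varphi]_\varepsilon=\frac{k_\varepsilon*(\varphi\mu)}{u_\varepsilon},\qquad b_\varepsilon=[b]_\varepsilon,\qquad A_\varepsilon=[\mathbb 1_{B_{1/\varepsilon}}A]_\varepsilon+\varepsilon\,\mathrm{Id}.$$
These functions are smooth on $[0,\infty)\times\mathbb R^d$. Moreover $u_\varepsilon>0$ and $\partial_tu_\varepsilon+\operatorname{div}(b_\varepsilon u_\varepsilon)=0$. Define
$$\delta_\varepsilon\xi=u_\varepsilon^{-1}\operatorname{div}(u_\varepsilon A_\varepsilon\xi),\qquad L^\pm f=\delta_\varepsilon\nabla f\pm b_\varepsilon\cdot\nabla f.$$
Then $u_\varepsilon$ solves the Fokker–Planck equation for $L^+$, and $u_\varepsilon(T-\cdot)$ solves the one for $L^-_{T-\cdot}$.

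Since $|\nabla k_\varepsilon|\le k_\varepsilon/\varepsilon$, we have $\operatorname{div}(u_\varepsilon A_\varepsilon)\in L^1((0,T)\times\mathbb R^d)$. So (SP) applies to both equations. The coefficients are smooth and nondegenerate, hence the resulting processes $X^\varepsilon$ and $\hat X$ are unique in law and Markov.

We claim that $\hat X$ has the law of $X^\varepsilon_{T-\cdot}$. Suppose that $(\partial_t+L^+)f=0$ and $(\partial_t-L^-)g=0$ in a ball, with zero lateral values. Integration by parts shows that $\int fg\,u_\varepsilon\,\mathrm dx$ is constant in time. Thus the two diffusions killed on leaving the ball are in duality. Neither diffusion explodes, so on letting the ball increase we find that $\hat X$ and $X^\varepsilon_{T-\cdot}$ have the same two-dimensional marginals. Both are Markov, which proves the claim.

**Step 2: The forward-backward estimate.** Let $\xi$ be a smooth vector field with
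$$\|\xi\|_\varepsilon^2:=\int_0^T\!\!\int A_\varepsilon\xi\cdot\xi\,u_\varepsilon<\infty.$$
Its Stratonovich integral along $X^\varepsilon$ is
$$\int_0^t\xi\circ\mathrm dX^\varepsilon=N_t+\int_0^t(\delta_\varepsilon\xi+b_\varepsilon\cdot\xi)(X^\varepsilon)\,\mathrm ds,$$
where $N$ is a martingale with $\mathbb EN_T^2=2\|\xi\|_\varepsilon^2$. This integral is a limit of symmetric Riemann sums, so it changes sign under time reversal. By Step 1,
$$-\int_0^t\xi\circ\mathrm dX^\varepsilon=\hat N_T-\hat N_{T-t}+\int_0^t(\delta_\varepsilon\xi-b_\varepsilon\cdot\xi)(X^\varepsilon)\,\mathrm ds.$$
Here $\hat N$ is a martingale for the filtration of the reversed process, and $\mathbb E\hat N_T^2=2\|\xi\|_\varepsilon^2$. Add the two identities and apply Doob's inequality:
$$\Big\|\sup_{t\le T}\Big|\int_0^t\delta_\varepsilon\xi(X^\varepsilon)\,\mathrm ds\Big|\Big\|_{L^2}\le\tfrac52\sqrt2\,\|\xi\|_\varepsilon\le4\|\xi\|_\varepsilon.\tag{3.4}$$

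**Step 3: Properties of the mollification.** For $\xi\in\mathcal D$ put $\xi_\varepsilon=A_\varepsilon^{-1}[A\xi]_\varepsilon$. Then $\delta_\varepsilon\xi_\varepsilon=[\delta\xi]_\varepsilon$. For small $\varepsilon$ and every constant vector $v$,
$$2v\cdot A\xi-\mathbb 1_{B_{1/\varepsilon}}\,v\cdot Av\le A\xi\cdot\xi.$$
Apply $[\,\cdot\,]_\varepsilon$ at $(t,x)$ and choose $v=\xi_\varepsilon(t,x)$. This gives $A_\varepsilon\xi_\varepsilon\cdot\xi_\varepsilon\le[A\xi\cdot\xi]_\varepsilon$, hence $\|\xi_\varepsilon\|_\varepsilon\le\|\xi\|$. Expanding the square, we obtain for $f\in C_c^\infty(\mathbb R^d)$
$$\limsup_{\varepsilon\to0}\|\nabla f-\xi_\varepsilon\|_\varepsilon\le\|\mathbb 1_{[0,T]}\nabla f-\xi\|.\tag{3.5}$$

Next let $(\varphi,\varphi_\varepsilon)$ be one of the pairs $(b,b_\varepsilon)$, $(A,A_\varepsilon)$, $(\delta\xi,[\delta\xi]_\varepsilon)$. For continuous, compactly supported $\psi$,
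$$\limsup_{\varepsilon\to0}\int_0^T\!\!\int\frac{|\varphi_\varepsilon-\psi|}{\langle x\rangle^2}\,u_\varepsilon\le C\int_0^T\!\!\int\frac{|\varphi-\psi|}{\langle x\rangle^2}\,\mathrm d\mu.\tag{3.6}$$
Indeed, $|[\varphi-\psi]_\varepsilon|u_\varepsilon\le k_\varepsilon*(|\varphi-\psi|\mu)$, and convolution increases $\langle x\rangle^{-2}$ by at most a constant factor. Also $\int_0^T\int|[\psi]_\varepsilon-\psi|u_\varepsilon\to0$ by uniform continuity. The contribution of $A_\varepsilon-[A]_\varepsilon$ tends to zero by (3.1). The right side of (3.6) can be made arbitrarily small by the choice of $\psi$.

**Step 4: Tightness.** Let $M^\varepsilon$ be the local martingale part of $X^\varepsilon$. Its bracket is $2\int A_\varepsilon(X^\varepsilon)\,\mathrm ds$. Itô's formula gives
$$f(X^\varepsilon_t)-f(X^\varepsilon_0)=\int_0^t(b_\varepsilon\cdot\nabla f+\delta_\varepsilon\nabla f)(X^\varepsilon)\,\mathrm ds+\int_0^t\nabla f(X^\varepsilon)\cdot\mathrm dM^\varepsilon.\tag{3.7}$$
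Take $f=\log\langle x\rangle$, so that $|\nabla f|\le\langle x\rangle^{-1}$. By (3.1) and (3.4), the supremum over $t\le T$ of the absolute value of the right side is bounded in $L^1$, uniformly in $\varepsilon$. Since $u_\varepsilon(0)\to\mu_0$ weakly, $\sup_{t\le T}|X^\varepsilon_t|$ is bounded in probability.

Together with (3.6), this shows that $\int_0^\cdot|\varphi_\varepsilon|(X^\varepsilon)\,\mathrm ds$ is uniformly Lipschitz, up to an error that is arbitrarily small in probability as $\varepsilon\to0$. These processes are therefore tight. So are $M^\varepsilon$ and, for $f\in C_c^\infty$, the stochastic integrals in (3.7), because their brackets are tight [JS, VI.4.13].

For $f\in C_c^\infty$ and $\xi\in\mathcal D$, (3.4) and (3.5) give
$$\limsup_{\varepsilon\to0}\Big\|\sup_{t\le T}\Big|\int_0^t\big(\delta_\varepsilon\nabla f-[\delta\xi]_\varepsilon\big)(X^\varepsilon)\,\mathrm ds\Big|\Big\|_{L^2}\le4\|\mathbb 1_{[0,T]}\nabla f-\xi\|.\tag{3.8}$$
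The right side is arbitrarily small because $\mathcal D$ is dense. Hence $f(X^\varepsilon)$ is tight for each $f\in C_c^\infty$, and $(X^\varepsilon,M^\varepsilon)$ is tight.

**Step 5: The limit.** Let $(X,M)$ be any limit point. Then $\mathcal L_{X_t}=\mu_t$. By (3.6), the integrals of $\varphi_\varepsilon(X^\varepsilon)$, and of $(b_\varepsilon\cdot\nabla f)(X^\varepsilon)$, converge jointly to the corresponding integrals along $X$.

By [JS, IX.1.17 and VI.6], $M$ is a continuous local martingale for the filtration of $(X,M)$, and brackets and stochastic integrals converge jointly as well. Thus $\langle M\rangle=2\int A(X)\,\mathrm ds$. On an extension of the space, $M=\int\sqrt{2A}(X)\,\mathrm dW$ for a Brownian motion $W$.

Apply (3.4) to $\xi_\varepsilon$ and use Fatou's lemma. This proves (3.2). In the same way, (3.7) and (3.8) show that (3.3) holds with $I_t(\xi)$ in place of $I_t(\mathbb 1_{[0,T]}\nabla f)$, up to an error of $L^2$-norm at most $4\|\mathbb 1_{[0,T]}\nabla f-\xi\|$. Letting $\xi\to\mathbb 1_{[0,T]}\nabla f$ gives (3.3).

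Finally, apply (3.2) to $\mathbb 1_{[t_j,t_{j+1}]}\xi$. For every partition and every $\xi\in\mathcal H$ we get
$$\mathbb E\sum_j|I_{t_{j+1}}(\xi)-I_{t_j}(\xi)|^2\le16\|\xi\|^2.$$
For $\xi\in\mathcal D$, the process $I(\xi)$ is continuous and of finite variation. By density, the quadratic variation vanishes for all $\xi\in\mathcal H$. ∎

## 4 Associated McKean–Vlasov SDE and Markov property

### 4.1 Probabilistic representation of general solutions

Let $u$ be a probability solution. An *exhaustion* is a sequence of Borel functions $\chi_k:Q\to[0,1]$ with $\chi_k\to1$ pointwise on $G$, each of which has compact support in $G$ and is Lipschitz in $x$, uniformly in $t$.

**Definition 4.1.** Let $X$ be continuous and adapted on a stochastic basis with Brownian motion $W$. Assume $\mathcal L_{X_t}=u(t,x)\,\mathrm dx$ for $t>0$, and $\int_0^Ta(X)\,\mathrm ds<\infty$ a.s. for all $T$.

(a) $X$ is a *principal value solution* of (1.2) if for every exhaustion
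$$X_t=X_0+\lim_{k\to\infty}\int_0^t\nabla(\chi_ka)(X)\,\mathrm ds+\int_0^t\sqrt{2a}(X)\,\mathrm dW.\tag{4.1}$$
The limit is in probability, locally uniformly in $t$.

(b) $X$ is a *probabilistically weak solution* of (1.2) if $\mathbb E\int_0^T(a+|\nabla a|)(X)\,\mathrm ds<\infty$ for all $T$ and (1.2) holds in the usual integral form.

Part (b) is the notion of [BGRR], except that we impose nothing on $a$ where $u=0$ or at a null set of times. The SDE does not see these sets.

**Theorem 4.2.** *Let $u$ be a probability solution with datum $\zeta\in\mathcal P$. Assume either $p\ge2$, or $p<2$ and $au\langle x\rangle^{-2}\in L^1((0,T)\times\mathbb R^d)$ for all $T$. Then (1.2) has a principal value solution $X$ with marginals $u$ and $\mathcal L_{X_0}=\zeta$.*

*If moreover $au$, $\nabla(au)$ and $V$ belong to $L^1((0,T)\times\mathbb R^d)$ for all $T$, then $X$ is a probabilistically weak solution.*

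*Proof.* Put $\mu_t=u(t,x)\,\mathrm dx$, $\mu_0=\zeta$, $A=a\,\mathrm{Id}$ and $b=-\mathbb 1_GV/u$. Then (3.1) holds by Lemma 2.2. Bounded vector fields that are uniformly Lipschitz in $x$ and compactly supported in $G$ belong to $\mathcal D$. They are dense in $\mathcal H$, since $a=0$ outside $G$. Let $X$ be given by Theorem 3.1.

Let $(\chi_k)$ be an exhaustion, and let $f\in C_c^\infty$ equal $x_i$ on $B_R$. The fields $\xi_k=\mathbb 1_{[0,T]}\chi_k\nabla f$ lie in $\mathcal D$ and converge in $\mathcal H$ to $\mathbb 1_{[0,T]}\nabla f$. On $(0,T)\times B_R$,
$$\delta\xi_k=u^{-1}\partial_i(\chi_kau)=\partial_i(\chi_ka)-\chi_kb_i.$$
By dominated convergence, $\int_0^T((1-\chi_k)|b|)(X)\,\mathrm ds\to0$ a.s. So (3.2) and (3.3) give the $i$-th component of (4.1) up to the exit time of $X$ from $B_R$. Let $R\to\infty$.

Under the additional assumption, $\nabla(au)=0$ a.e. on $\{au=0\}=Q\setminus G$. On $G$ we have $\nabla(au)=u\nabla a+V$. Hence $u|\nabla a|$ is integrable, and $\mathbb 1_{[0,T]}\nabla f\in\mathcal D$ with
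$$\delta(\mathbb 1_{[0,T]}\nabla f)=\mathbb 1_{[0,T]}\big(a\Delta f+(\nabla a-b)\cdot\nabla f\big).$$
Now (3.3) gives (1.2). ∎

**Remark 4.3.** The process $X$ has quadratic covariation $2\int_0^ta(X)\,\mathrm ds\,\mathrm{Id}$. It satisfies the Itô formula (3.3), whose expectation is the weak form of (1.1).

For $q=1$ and $p>2$, the function $a$ is continuous on $Q$ [DB]. We may then take $\chi_ka=(a-1/k)_+$, cut off to $1/k\le t\le k$ and to a large ball. The drift in (4.1) becomes
$$\lim_{k\to\infty}\int_{1/k}^t(\mathbb 1_{\{a>1/k\}}\nabla a)(X)\,\mathrm ds.$$

### 4.2 The Markov property

Fix a free ultrafilter on $\mathbb N$. For $u$ as in Theorem 4.2, let $P_u$ be the limit along it of the laws of $X^{1/n}$. Since Step 5 applies to every limit point, $P_u$ is the law of a solution as in that theorem.

**Proposition 4.4.**

1. *For $s>0$, the law of $X_{s+\cdot}$ under $P_u$ is $P_{u(s+\cdot)}$.*
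2. *Let $t>0$ and let $F$ be bounded and $\sigma(X_r,r\ge t)$-measurable. Then*
$$\mathbb E[F\mid X_r,\ r\le t]=\mathbb E[F\mid X_t]\qquad P_u\text{-a.s. on }\{(t,X_t)\in G\}.$$

*Proof.* The mollification in Step 1 commutes with time shifts. So (1) holds for $X^\varepsilon$, and it passes to the limit.

For (2), it suffices to take $F$ a bounded continuous function of $X_{t_1},\dots,X_{t_n}$ with $t<t_1<\dots<t_n$. The functions $f_\varepsilon(s,x)=\mathbb E[F(X^\varepsilon)\mid X_s^\varepsilon=x]$ are uniformly bounded and solve $(\partial_s+L^+)f_\varepsilon=0$ for $s<t_1$.

On compact subsets of $G$, the coefficients of $L^+$ converge uniformly to those of $a\Delta+\nabla a\cdot\nabla$. This holds because $u$ and $a$ are smooth on $G$ and $\rho$ decays exponentially. By the Krylov–Safonov estimate, $f_\varepsilon\to f$ locally uniformly on $G$, along a subsequence on which the laws converge to $P_u$.

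Let $H$ be a bounded continuous function of the path up to time $t$. Let $\chi$ be continuous with compact support in $\{x:(t,x)\in G\}$. Passing to the limit in the Markov property of $X^\varepsilon$ gives
$$\mathbb E[H\chi(X_t)F]=\mathbb E[H\chi(X_t)f(t,X_t)].$$
This proves (2). ∎

**Remark 4.5.** Let $p\ge2$. Choose a solution $u^\zeta$ for each $\zeta\in\mathcal P$, taking the one in $C([0,\infty);L^1)$ when $\zeta$ has a bounded density. These solutions form a flow. Let $\mathcal P_0$ be the set of $\zeta$ such that $u^\zeta(t)$ has no mass outside $G$ for any $t>0$. By Proposition 4.4, $(P_{u^\zeta})_{\zeta\in\mathcal P_0}$ is a time-homogeneous nonlinear Markov process in the sense of [RR].

## 5 A global second order estimate

**Theorem 5.1.** *Let $p>3$ and $q(p-1)\ge1$, and let $u$ be a probability solution. Then $au\in L^1(0,T;W^{1,1}(\mathbb R^d))$, and*
$$\int_0^T\!\!\int\big(|\nabla(au)|+|V|\big)\le CT^{1/\beta},\qquad\int_0^T\!\!\int au\le CT^{2/\beta},$$
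*with $C=C(d,p,q,K)$. Hence the process in Theorem 4.2 is a probabilistically weak solution of (1.2).*

### 5.1 The estimate for a regularized equation

Put $\nu=q-\frac1{p-1}\ge0$ and $\omega=qu^\nu$. Let $P=P(u)$ be the pressure, defined by $P'(u)=qu^{\nu-1}$. Where $u>0$,
$$\omega\nabla u=u\nabla P,\qquad\nabla\omega=\nu\nabla P,\qquad V=u|\nabla P|^{p-2}\nabla P,\qquad a=\omega|\nabla P|^{p-2}.$$
For $\varepsilon\in(0,1)$ and $z\in\mathbb R^d$ define
$$g=(\varepsilon^2+|z|^2)^{1/2},\qquad\lambda(g)=\Big(\frac g{1+\varepsilon g}\Big)^{p-2},\qquad H(z)=\int_0^gs\lambda(s)\,\mathrm ds.$$
Then $DH=\lambda z$, $\lambda\le g^{p-2}$ and $0\le g\lambda'\le(p-2)\lambda$. Therefore $\lambda\,\mathrm{Id}\le D^2H\le(p-1)\lambda\,\mathrm{Id}$ and, uniformly in $\varepsilon$,
$$g^2+\lambda^{p/(p-2)}+(\lambda g)^{p'}\le C(1+H),\qquad\lambda g^2\le pH\le C(1+\lambda|z|^2).\tag{5.1}$$
From now on $g,\lambda,H$ are evaluated at $z=\nabla P$. We put
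$$Y=\lambda\nabla P,\qquad B=D^2H(\nabla P),\qquad S=\lambda|D^2P|.$$
Thus $DY=B\,D^2P$, $|DY|\le CS$ and $\operatorname{tr}((DY)^2)\ge S^2$.

**Lemma 5.2.** *Let $u$ be a smooth positive solution of $\partial_tu=\operatorname{div}(uY)$ on $[\frac12,2]\times\mathbb T$, where $\mathbb T$ is a flat torus. Assume $u\le K'$ and $\int_{\mathbb T}u\le2$. Then*
$$\int_{\mathbb T}uH\,\mathrm dx\le\frac C{t-1/2},\qquad\|\nabla(u\omega\lambda)\|_{(L^1\cap L^{p'})((1,2)\times\mathbb T)}\le C,$$
*where $C$ depends only on $d,p,q,K'$.*

*Proof.* The pressure solves
$$\partial_tP=\omega\operatorname{div}Y+Y\cdot\nabla P.\tag{5.2}$$
Let $J(t)=\int uH$ and $\Pi=u\omega/(1+\nu)$, so that $\nabla\Pi=u\nabla P$. Note that $\omega\le C$, because $\nu\ge0$.

**Claim 1.** *We have $J(t)\le C/(t-\frac12)$ and $\int_1^2\int u\omega S^2\le C$.*

*Proof of Claim 1.* By (5.2) and $\nabla H=D^2P\,Y$,
$$J'=\int uY\cdot(\nabla\partial_tP-\nabla H)=\int\nabla\Pi\cdot(Y\cdot\nabla)Y+\int uY\cdot\nabla(\omega\operatorname{div}Y).$$
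After integration by parts, the last two integrals are
$$-\int\Pi\big[\operatorname{tr}((DY)^2)+Y\cdot\nabla\operatorname{div}Y\big]\qquad\text{and}\qquad\int\Pi\big[Y\cdot\nabla\operatorname{div}Y-\nu(\operatorname{div}Y)^2\big].$$
Hence
$$J'\le-\int\Pi S^2.\tag{5.3}$$
On the other hand, by (5.1) and the Cauchy–Schwarz inequality,
$$J\le C+C\int Y\cdot\nabla\Pi=C-C\int\Pi\operatorname{div}Y\le C+C(-J')^{1/2}.$$
Thus $(J-C)_+^2\le-CJ'$, which gives the bound on $J$. Integrating (5.3) over $[1,2]$ gives the second bound. □

**Claim 2.** *We have $\displaystyle\int_1^2\!\!\int u\omega^2\frac{|\nabla\lambda|^2}{1+\lambda}\le C$.*

*Proof of Claim 2.* Define $\phi$ by
$$\phi(0)=\phi'(0)=0,\qquad\phi''(s)=s^{-2}\Big(\frac s{1+s}\Big)^{p-2}.$$
Since $p>3$, $\phi''$ is integrable on $(0,\infty)$. This is the only place where $p>3$ is used. The function $\Phi(z)=\phi(g(z))$ satisfies
$$0\le\Phi\le Cg,\qquad|D\Phi|\le C,\qquad D^2\Phi\ge\phi''(g)\,D_zg\otimes D_zg.$$
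Evaluate $\Phi$ and its derivatives $\Phi_k$, $\Phi_{kl}$ at $\nabla P$, and sum over repeated indices. Then
$$\frac{\mathrm d}{\mathrm dt}\int u\omega\Phi=(1+\nu)\int\omega\Phi\operatorname{div}(uY)+\int u\omega\,\Phi_k\,\partial_k\partial_tP.$$
The first integral equals $-\int uY\cdot(\nu\Phi\nabla P+\omega\nabla\Phi)$. Since $\nu\Phi\,Y\cdot\nabla P\ge0$, it is at most $C\int u\omega gS$.

For the second integral, (5.2) gives
$$\big|\partial_k\partial_tP-\omega\operatorname{div}(B\nabla\partial_kP)\big|\le CgS.$$
Since $\nabla(u\omega^2)=(1+2\nu)u\omega\nabla P$, integration by parts gives
$$\int u\omega^2\Phi_k\operatorname{div}(B\nabla\partial_kP)\le-\int u\omega^2\Phi_{kl}\,B\nabla\partial_kP\cdot\nabla\partial_lP+C\int u\omega gS.$$
Also $\Phi_{kl}B\nabla\partial_kP\cdot\nabla\partial_lP\ge\phi''(g)\lambda|\nabla g|^2$. Altogether,
$$\frac{\mathrm d}{\mathrm dt}\int u\omega\Phi+\int u\omega^2\phi''(g)\lambda|\nabla g|^2\le C\int u\omega S^2+C\int ug^2.$$
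Integrate over $[1,2]$. By Claim 1 and (5.1), the right side and the term at $t=1$ are bounded. Finally,
$$\frac{|\nabla\lambda|^2}{1+\lambda}\le C\,\frac{\min(1,g^{p-2})}{g^2}\,\lambda|\nabla g|^2\le C\phi''(g)\lambda|\nabla g|^2.\qquad\square$$

To finish the proof, write $\nabla(u\omega\lambda)=(1+\nu)uY+u\omega\nabla\lambda$. The first term is bounded in $L^1\cap L^{p'}$ by (5.1) and Claim 1. The norm of the second term is the product
$$\Big(u\omega^2\frac{|\nabla\lambda|^2}{1+\lambda}\Big)^{1/2}\big(u(1+\lambda)\big)^{1/2}.$$
These factors are bounded in $L^2$ and in $L^2\cap L^{2p/(p-2)}$, respectively. Since $\frac12+\frac{p-2}{2p}=\frac1{p'}$, Hölder's inequality concludes the proof. ∎

### 5.2 Proof of Theorem 5.1

By (2.1) and summation over dyadic time intervals, it suffices to bound the integrals over $(1,2)\times\mathbb R^d$.

**Step 1: Periodic solutions.** Fix a smooth positive datum on $\mathbb T$ at time $\frac12$, bounded by $K'$ and of mass at most $2$. The regularized equation is uniformly parabolic on the range of this datum. So it has a smooth solution $u_\varepsilon$, which stays in that range [LSU, Ch. V].

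For this datum $J(\frac12)$ is bounded in $\varepsilon$. By (5.1) and (5.3), $\nabla P_\varepsilon$ is bounded in $L^\infty_tL^2_x$ and $DY_\varepsilon$ is bounded in $L^2$. Also $\partial_tu_\varepsilon=u_\varepsilon\operatorname{div}Y_\varepsilon+\nabla u_\varepsilon\cdot Y_\varepsilon$ is bounded in $L^2_tL^1_x$. A subsequence therefore converges in $C([\frac12,2];L^1(\mathbb T))$ to some $\bar u$.

Uniformly in $\varepsilon$, we have $|DH(z)-DH(z')|\ge c\min(|z-z'|,|z-z'|^{p-1})$. The bound on $DY_\varepsilon$ thus makes $\nabla P_\varepsilon$ equicontinuous in $L^1$ under spatial translations. Since $P_\varepsilon$ converges in $L^1$, so does $\nabla P_\varepsilon$.

By (5.1), Vitali's theorem and Fatou's lemma, $\bar u$ is a periodic weak solution of (1.1) with $\nabla\bar u^q\in L^p$. By Lemma 5.2,
$$\int_{1/2}^2\!\int_{\mathbb T}|\bar V|+\int_1^2\!\!\int_{\mathbb T}\bar u|\nabla\bar P|^p+\|\nabla(\bar a\bar u)\|_{(L^1\cap L^{p'})((1,2)\times\mathbb T)}\le C.\tag{5.4}$$
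For the first term we used $\int u|Y|\le C(t-\frac12)^{-1/p'}$.

**Step 2: Passage to $u$.** Choose data as in Step 1 on tori of side $n$, converging to $u(\frac12)$ in $L^1_{\rm loc}$, with $K'$ depending only on $d,p,q,K$. Let $u_n$ be the corresponding solutions. By (F3), (5.4) and Lemma 2.2, for $t\in[\frac12,2]$,
$$\limsup_{n\to\infty}\int_{B_R}|u_n-u|(t)\le\frac CR\Big(1+\int_{1/2}^2\!\int_{B_{2R}}|V|\Big)\longrightarrow0\qquad(R\to\infty).$$
So $u_n\to u$ in $L^1_{\rm loc}$. By (F2) the convergence is locally uniform, and $\nabla u_n\to\nabla u$ pointwise on $\{u>0\}$.

By (5.4), $a_nu_n$ is bounded in $L^{p/(p-2)}$. For bounded $E\subset\{u=0,\ 1<t<2\}$, Hölder's inequality gives $\int_Ea_nu_n\le C(\int_Eu_n)^{2/p}\to0$. Hence $a_nu_n\to au$ in $L^1_{\rm loc}((1,2)\times\mathbb R^d)$.

The bounds in (5.4) now pass to the limit. The $L^{p'}$ bound shows that $\nabla(au)$ is a function. The bound on $\int_1^2\int au$ follows from the second term in (5.4) and Hölder's inequality. ∎

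## 6 Failure of restricted uniqueness and of integrability

### 6.1 Two solutions with the same marginals

**Theorem 6.1.** *Let $d\ge1$, $q=1$ and $p>3$. There is a probability solution $u$ with compactly supported $C^1$ initial density for which the following hold.*

1. *Equation (1.2) has two probabilistically weak solutions with marginals $u$ and different path laws. In particular, pathwise uniqueness among solutions with marginals $u$ fails.*
2. *The linearized equation $\partial_tv=\Delta(av)-\operatorname{div}(v\nabla a)$ has a probability solution $v\ne u$ with $v(0)=u(0)$ and $v\le2u$.*

The mechanism is Feller's regular boundary point: a one-dimensional diffusion with generator $\partial_x(|x|^\gamma\partial_x)$, $0<\gamma<1$, can be either reflected or transmitted at $0$. We first produce a moving sphere of such points. Write $r=|x|$ and $\gamma=\frac{p-2}{p-1}<1$.

**Lemma 6.2.** *There are $\tau>0$, a continuous nondecreasing function $s:[0,\tau]\to(1,3)$ and a radial probability solution $u$ with the following properties. The solution is Lipschitz on $[0,\infty)\times\mathbb R^d$, has continuous gradient there, and is compactly supported on bounded time intervals. For $t\le\tau$ and $1\le r\le3$,*
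$$u\ge c,\qquad\operatorname{sign}\partial_ru=\operatorname{sign}(s(t)-r),\qquad a\ge c\,|r-s(t)|^\gamma,\qquad s(t)\le s(0)+Ct.$$

*Proof.* Choose a radial probability density $u_0\in C_c^1$ that is smooth away from $r=2$. Require that for $\frac12\le r\le\frac72$ it is positive and satisfies
$$\Delta_pu_0=c_0(r-4),\qquad u_0'(2)=0,$$
with some $c_0>0$. To obtain it, solve this ODE, add a constant, extend and normalize.

Let $u$ be the solution with datum $u_0$. It is radial and has finite speed of propagation [DB]. By comparison with its translates, $\nabla u$ and $\partial_tu$ are bounded. Put
$$z=r^{d-1}|\partial_ru|^{p-2}\partial_ru,\qquad\text{so that}\qquad\partial_rz=r^{d-1}\partial_tu.$$
Hence $\partial_ru$ is Hölder continuous in $r$, uniformly in $t$. By interpolation it is Hölder continuous in $(t,r)$ up to $t=0$.

Near $r=1$ and $r=3$ the equation is therefore nondegenerate for a short time, and $u$ is smooth there up to $t=0$. Choose $\tau$ so small that, for $t\le\tau$, we have $u\ge c$ on $[1,3]$, $z(t,1)>0>z(t,3)$, and
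$$\partial_tu\le-c_0/2,\qquad\partial_t\partial_ru\ge0\qquad\text{at }r\in\{1,3\}.$$

On the annulus, $u_0-c_0t/2$ is a supersolution, so $u(h)\le u_0-c_0h/2$. Comparing $u(\cdot+h)$ with $u-c_0h/2$ then gives $\partial_tu\le-c_0/2$. Thus $\partial_rz\le-c_0/2$. So $z(t,\cdot)$ has exactly one zero $s(t)$ in $[1,3]$, this zero is continuous in $t$, and $a\ge c|r-s(t)|^\gamma$.

Next, $\partial_t\partial_ru=\partial_r(r^{1-d}\partial_rz)$. In the variable $y=r^d/d$ this reads
$$\varrho(y)\,\partial_t\big(|z|^{1/(p-1)}\operatorname{sign}z\big)=\partial_y^2z,$$
with $\varrho$ smooth and positive. This is a signed porous medium equation. Its comparison principle follows from the usual duality argument [Váz2, Ch. 6], which the weight does not affect. The function $z(0,\cdot)$ is a stationary subsolution, because $\partial_r\Delta_pu_0=c_0>0$. The same two comparisons as above show that $z$ is nondecreasing in $t$. Hence so is $s$.

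Finally, move the time origin to a point of $(0,\tau)$ at which $s$ is differentiable. ∎

*Proof of Theorem 6.1.* Let $u$ be as in Lemma 6.2. Put $\sigma=au$, $s_0=s(0)$ and $D=B_{s_0}$. By Theorem 5.1, $\sigma\in L^1(0,T;W^{1,1})$. For bounded $h$, the function $v=hu$ solves the linearized equation if and only if
$$\frac{\mathrm d}{\mathrm dt}\int f\,hu=\int h\big(\operatorname{div}(\sigma\nabla f)-V\cdot\nabla f\big)\qquad\forall f\in C_c^\infty.\tag{6.1}$$
We construct two solutions $h^1,h^2$ with values in $[0,1]$ and initial value $\mathbb 1_D$. As observed in [ABR], $h=1$ solves (6.1) also when $\sigma$ is replaced by another function.

**The first solution.** Let $\sigma_n=(\sigma-\frac1n)_+$. By (SP), there is a process with marginals $u$ and generator
$$f\mapsto u^{-1}\big(\operatorname{div}(\sigma_n\nabla f)-V\cdot\nabla f\big).$$
Near the set $\{|x|=s(t),\ t\le\tau\}$ we have $\sigma_n=0$, so paths there solve $\dot X=-V/u$. Inside the sphere this velocity points inward, while the sphere does not shrink. Hence a path starting in $D$ satisfies $|X_t|<s(t)$ for all $t\le\tau$.

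Write the law of $X_t$ on the event $\{X_0\in D\}$ as $h_n^1u\,\mathrm dx$. Then $0\le h_n^1\le1$, and $h_n^1$ solves (6.1) with $\sigma_n$ in place of $\sigma$. Since $\sigma_n\to\sigma$ in $L^1(0,T;W^{1,1})$, a weak-$*$ limit $h^1$ solves (6.1), and
$$h^1u=0\qquad\text{for }|x|>s(t),\ t\le\tau.\tag{6.2}$$

**The second solution.** Let $h_n$ be the energy solution of the uniformly parabolic problem
$$\partial_t\big((u+\tfrac1n)h_n\big)=\operatorname{div}\big((\sigma+\tfrac1n)\nabla h_n+h_nV\big),\qquad h_n(0)=\mathbb 1_D.$$
Constants solve this equation, so $0\le h_n\le1$. Testing with $h_n$ and using $\partial_tu=\operatorname{div}V$ gives
$$\int(u+\tfrac1n)h_n^2\,(t)+2\int_0^t\!\!\int(\sigma+\tfrac1n)|\nabla h_n|^2=\int_D\big(u(0)+\tfrac1n\big).\tag{6.3}$$
A weak-$*$ limit $h^2$ solves (6.1). In both constructions, the equation shows that the products with $u$ converge weakly at every time. Since $u$ has compact support, $\int h^iu=\int_Du(0)$ at all times.

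**Claim.** *We have $h^1u\ne h^2u$.*

*Proof of Claim.* Suppose that both equal $hu$. By (6.2) and Lemma 6.2,
$$\int_{B_{s(t)}}(1-h)u\,(t)=\int_{B_{s(t)}}u(t)-\int_Du(0)\le Ct.\tag{6.4}$$
By (6.3) and weak lower semicontinuity, for $\varepsilon\le\tau$,
$$2\limsup_n\int_0^\varepsilon\!\!\int\sigma|\nabla h_n|^2\le\int h(1-h)u\,(\varepsilon)\le C\varepsilon.$$
For a large fixed $N$ and small $\varepsilon$, consider the shells
$$\Sigma^-=\{s_0-N\varepsilon<r<s_0\},\qquad\Sigma^+=\{s_0+N\varepsilon<r<s_0+2N\varepsilon\},$$
and let $\Sigma=\{|r-s_0|<2N\varepsilon\}$. For $t\le\varepsilon$, the mean of $h(t)$ over $\Sigma^-$ is at least $\frac12$ by (6.4), and its mean over $\Sigma^+$ is $0$ by (6.2). The two means of $h_n(t)$ differ by at most $C\int_\Sigma|\nabla h_n|$. Therefore
$$\frac\varepsilon2\le C\limsup_n\int_0^\varepsilon\!\!\int_\Sigma|\nabla h_n|\le C\varepsilon^{1/2}\Big(\int_0^\varepsilon\!\!\int_\Sigma\frac1\sigma\Big)^{1/2}\le C\varepsilon^{(3-\gamma)/2}.$$
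Since $\gamma<1$, this is false for small $\varepsilon$. □

Assertion (2) follows with $v=(1+h^1-h^2)u$.

For (1), apply (SP) to $h^iu$ and to $(1-h^i)u$, after normalizing their masses. Add the two path measures, weighted by these masses. The result $P^i$ is the law of a weak solution of (1.2) with marginals $u$, and
$$P^i(X_0\in D,\ X_t\in\mathrm dx)=h^i(t,x)u(t,x)\,\mathrm dx.$$
By the Claim, $P^1\ne P^2$. The Yamada–Watanabe coupling realizes both laws with the same initial value and the same Brownian motion, so pathwise uniqueness fails. ∎

### 6.2 The case $p<2$

**Proposition 6.3.** *Let $1<p<2$. Let $u\in C([0,\infty);L^1)$ be the probability solution whose datum is a radial density in $C_c^\infty(\mathbb R^d\setminus\{0\})$. Then $\int u|\nabla a|\,\mathrm dx=\infty$ for all small $t>0$. Hence (1.2) has no probabilistically weak solution with marginals $u$.*

*Proof.* By uniqueness, $u$ is radial. For small $t$ its profile is not nonincreasing, since it converges in $L^1$ to the datum. So there is $r_1>0$ with $u(t,r_1)>0$ and $\partial_ru(t,r_1)>0$. Since $u(t)$ is integrable, $\partial_ru(t,\cdot)$ has a first zero $r_2>r_1$.

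On $[r_1,r_2)$ we have $u\ge u(t,r_1)>0$, and $a\to\infty$ as $r\uparrow r_2$ because $p<2$. Thus $\int_{r_1}^{r_2}u|\partial_ra|\,\mathrm dr=\infty$. ∎
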